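\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Bott vanishing without the Cartier operator]
{Frobenius liftings and Bott vanishing without the Cartier operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Bott \cite{Bott} showed that the sheaves $\Omega^r_{\PP^n}\otimes\OO(m)$ with
$m>0$ have no higher cohomology. Buch, Thomsen, Lauritzen and Mehta
\cite{BTLM} traced this back to a property of the Frobenius morphism $F$.
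Their main theorem concerns a normal projective variety $X$ over a perfect
field $k$ of characteristic $p>0$. It says that if $F$ lifts to $W_2(k)$, then
the sheaves of Zariski differentials satisfy
$$
\HH^s(X,\tilde\Omega^r_X\otimes L)=0
$$
for all $s>0$, all $r$ and all ample line bundles $L$. Behind this is the fact
that on the smooth locus $U$ the lifting gives a split quasi-isomorphism
$$
\sigma:\bigoplus_r\Omega^r_U[-r]\longrightarrow F_*\Omega^\bullet_U .
$$

This note gives a simpler proof of both statements under the same hypotheses.
The proof in \cite{BTLM} quotes Cartier's theorem, builds $\sigma$ from Witt
vector identities, recognizes $\sigma$ as a section of the Cartier operator,
and uses that operator to write down a splitting. The later treatments
(\cite{AWZ}, \S3.2, and \cite{KSW}, Proposition 3.5) also rest on the Cartier
operator. Our point is that a lifting makes the operator superfluous. The map
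$\sigma$ itself identifies forms of top degree with forms of top degree modulo
exact ones. Therefore the congruence
$$
\sigma(\tau(\eta)\wedge\beta)\equiv\eta\wedge\sigma(\beta)
\qquad\text{modulo exact forms}
$$
defines a map $\tau$, and $\tau\sigma=\id$ can be read off from the definition.
The vanishing theorem then needs no Witt vector formulas, no trace map or
duality theorem, and nothing about the cohomology of $F_*\Omega^\bullet_U$
below the top degree. The degeneration of the Hodge to de Rham spectral sequence
and the toric case follow as in \cite{BTLM}.

In this part the gain comes from removing steps, and we claim no new principle.
The map $\sigma$ is Mazur's \cite{Maz}, constructed here by division by $p$ as in
\cite{DI}. The idea of splitting it by pairing with forms of complementary
degree belongs to \cite{BTLM}, and $\tau$ turns out to be their splitting. The
calculations with monomials are classical (\cite{Katz}, \S7, and \cite{BK},
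\S1.3).

The other principal result of \cite{BTLM} is that Frobenius does not lift on
many flag varieties. It is proved case by case, using descent along fibrations
and Snow's computations of cohomology groups. Achinger, Witaszek and Zdanowicz
(\cite{AWZ}, Theorem 1) later settled all cases by means of deformations of
rational curves and Mori's characterization of $\PP^n$; see also
(\cite{KW}, Proposition 7.6). In the last section we prove the complete result
for flag varieties without any of these tools. From \cite{AWZ} we take the idea
that the forms fixed by $\sigma$ prevent the sections of $\Omega^1$ along a
rational curve from varying with the curve. What appears to be new is to use it
at every point of one reducible curve. This leaves only an inequality for the
highest root.

\section{Preliminaries}

Throughout, $k$ is a perfect field of characteristic $p>0$ and $F$ is the
absolute Frobenius morphism. Thus $F_*\mathcal F$ is the sheaf $\mathcal F$ on
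which a function $f$ acts as multiplication by $f^p$. An additive map $\phi$ is
called $p$-linear if $\phi(fv)=f^p\phi(v)$. Since $d(f^p)=0$, the differential of
$F_*\Omega^\bullet_X$ is $\OO_X$-linear. We write $\eta\equiv\eta'$ if the form
$\eta-\eta'$ is locally exact. The product of an exact form and a closed form is
exact.

\subsection{Local coordinates}
\label{coord}
A smooth $k$-variety of dimension $n$ is covered by open sets $U$ with \'etale
maps $(x_1,\dots,x_n):U\to\mathbb A^n_k$. The monomials
$$
x^a=x_1^{a_1}\cdots x_n^{a_n},\qquad 0\le a_i<p,
$$
form an $\OO_U$-basis of $F_*\OO_U$. This is clear on $\mathbb A^n_k$, and it
passes to $U$ because the relative Frobenius of an \'etale morphism is an
isomorphism (\cite{Stacks}, Tag 0EBS). For $I\subseteq\{1,\dots,n\}$ put
$x_I=\prod_{i\in I}x_i$ and $dx_I=\bigwedge_{i\in I}dx_i$. We abbreviate
$dx_1\wedge\dots\wedge dx_n$ to $dx$.

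\section{Frobenius liftings and the de Rham complex}
\label{main}

Let $W=W_2(k)$. We say that Frobenius on a $k$-variety $X$ \emph{lifts to $W$} if
there are a flat $W$-scheme $X^{(2)}$ with reduction $X$ and an endomorphism
$F^{(2)}$ of $X^{(2)}$ which covers the Frobenius automorphism of $W$ and reduces
to $F$. As $F^{(2)}$ is the identity on points, a lifting restricts to every open
subset. In $W$ we have $p^2=0$, and multiplication by $p$ identifies $k=W/pW$
with $pW$. Hence it identifies $M/pM$ with $pM$ for every flat $W$-module $M$.

\subsection{Division by $p$}
Let $X$ be smooth of dimension $n$, and fix a lifting. Then $X^{(2)}$ is smooth
over $W$, so $M=\Omega^1_{X^{(2)}/W}$ is flat over $W$. For a local function $a$ on
$X^{(2)}$ we may write $F^{(2)*}a=a^p+pc$, and then
$$
F^{(2)*}(da)=p\,(a^{p-1}da+dc).
$$
So $F^{(2)*}$ sends $M$ into $pM$ and kills $pM$. It induces a $p$-linear map
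$$
\sigma:\Omega^1_X=M/pM\longrightarrow pM\cong\Omega^1_X ,
$$
with $\sigma(df)\equiv f^{p-1}df$ for every function $f$. Extend $\sigma$ to a ring
endomorphism of the exterior algebra $\bigoplus_r\Omega^r_X$ by $\sigma(f)=f^p$.
The forms $f^p$ and $\sigma(df)$ are closed, so all values of $\sigma$ are closed.
In other words $\sigma$ is an $\OO_X$-linear map of complexes
$\bigoplus_r\Omega^r_X[-r]\to F_*\Omega^\bullet_X$, where the source has zero
differential. Congruences between closed forms can be multiplied, so in local
coordinates
\begin{equation}
\label{cong}
\sigma(dx_I)\equiv x_I^{p-1}dx_I .
\end{equation}

\subsection{The splitting}

\begin{lemma}
\label{top}
The map $\sigma$ induces an isomorphism of $\Omega^n_X$ onto
$Q=F_*\Omega^n_X/dF_*\Omega^{n-1}_X$.
\end{lemma}

\begin{proof}
Locally $F_*\Omega^n_X$ has the basis $x^a\,dx$, and $dF_*\Omega^{n-1}_X$ is
spanned by the forms $(\partial x^a/\partial x_i)\,dx$, where $0\le a_j<p$. The
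nonzero ones among these are, up to nonzero constants, exactly the basis elements
having some exponent less than $p-1$. Hence $Q$ is free on the class of
$(x_1\cdots x_n)^{p-1}dx$. By (\ref{cong}) this is the class of $\sigma(dx)$.
\end{proof}

\begin{thm}[\cite{BTLM}, Theorem 2]
\label{split}
Let $X$ be a smooth variety on which Frobenius lifts to $W$. There is an
$\OO_X$-linear map of complexes
$$
\tau:F_*\Omega^\bullet_X\longrightarrow\bigoplus_r\Omega^r_X[-r]
$$
with $\tau\sigma=\id$. Moreover $\sigma$ is a quasi-isomorphism.
\end{thm}

\begin{proof}
For $\eta\in F_*\Omega^r_X$ and $\beta\in\Omega^{n-r}_X$, the class of
$\eta\wedge\sigma(\beta)$ in $Q$ is $\OO_X$-linear in both arguments. Identify $Q$
with $\Omega^n_X$ by Lemma \ref{top}. Every linear map
$\Omega^{n-r}_X\to\Omega^n_X$ is the wedge product with a unique $r$-form. So
there is a unique $\OO_X$-linear map $\tau:F_*\Omega^r_X\to\Omega^r_X$ such that
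$$
\sigma(\tau(\eta)\wedge\beta)\equiv\eta\wedge\sigma(\beta)
\qquad\text{for all local sections }\beta\text{ of }\Omega^{n-r}_X .
$$
If $\eta=\sigma(\gamma)$, the right side is $\sigma(\gamma\wedge\beta)$, so
$\tau(\eta)=\gamma$. If $\eta$ is exact, the right side is exact, so
$\tau(\eta)=0$. Thus $\tau\sigma=\id$ and $\tau$ is a map of complexes.

The last assertion, which is not used below, is the usual K\"unneth calculation.
In local coordinates let $K_i$ be the two-term complex of $\FF_p$-vector spaces
with bases $x_i^a$ and $x_i^a\,dx_i$, $0\le a<p$, and differential $d$. Its
cohomology has the basis $1$, $x_i^{p-1}dx_i$. By \S\ref{coord}, the complex
$F_*\Omega^\bullet_X$ is locally the tensor product
$\OO_X\otimes K_1\otimes\dots\otimes K_n$ over $\FF_p$. So its cohomology is free
on the classes of the $x_I^{p-1}dx_I$. By (\ref{cong}) these are the images of
the basis elements $dx_I$.
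\end{proof}

\subsection{Bott vanishing}
Now let $X$ be normal, let $j:U\to X$ be its smooth locus, and put
$\tilde\Omega^r_X=j_*\Omega^r_U$. The complement of $U$ has codimension at least
two, so every reflexive coherent sheaf $\mathcal F$ on $X$ equals
$j_*(\mathcal F|_U)$ (\cite{Har}, Proposition 1.6). Hence $\tilde\Omega^r_X$ is the
double dual of $\Omega^r_X$, and in particular it is coherent.

\begin{thm}[\cite{BTLM}, Theorem 3]
\label{bott}
Suppose that Frobenius lifts to $W$ on the normal projective variety $X$. For
every ample line bundle $L$, every $r\geq 0$ and every $s>0$,
$$
\HH^s(X,\tilde\Omega^r_X\otimes L)=0 .
$$
\end{thm}

\begin{proof}
Apply $j_*$ to the maps $\sigma$ and $\tau$ on $U$. Since $j_*F_*=F_*j_*$, this
makes $\tilde\Omega^r_X$ a direct summand of $F_*\tilde\Omega^r_X$, and by iteration
of $F^e_*\tilde\Omega^r_X$ for all $e\ge1$. As $F$ is affine, the projection
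formula shows that $\HH^s(X,\tilde\Omega^r_X\otimes L)$ is a direct summand of the
group
$$
\HH^s(X,(F^e_*\tilde\Omega^r_X)\otimes L)
=\HH^s(X,\tilde\Omega^r_X\otimes L^{p^e}).
$$
For large $e$ this group is zero by Serre vanishing.
\end{proof}

\subsection{The Hodge to de Rham spectral sequence}

\begin{thm}[\cite{BTLM}, Theorem 4]
\label{degen}
For $X$ as in Theorem \ref{bott}, the spectral sequence
$$
E_1^{rs}=\HH^s(X,\tilde\Omega^r_X)\Longrightarrow
\HH^{r+s}(X,\tilde\Omega^\bullet_X)
$$
degenerates at $E_1$.
\end{thm}

\begin{proof}
The maps $j_*\sigma$ and $j_*\tau$ make $\bigoplus_r\tilde\Omega^r_X[-r]$ a direct
summand of the complex $F_*\tilde\Omega^\bullet_X$. Applying $F_*$ changes
hypercohomology only by twisting the scalars by an automorphism of $k$. Hence
$$
\sum_{r+s=m}\dim E_1^{rs}\le\dim\HH^m(X,\tilde\Omega^\bullet_X)
=\sum_{r+s=m}\dim E_\infty^{rs}
$$
for all $m$. These dimensions are finite, so every differential is zero.
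\end{proof}

\section{Toric varieties}
\label{toric}

We recall the lifting used in \cite{BTLM}. A toric variety is normal, and it is
glued from spectra of semigroup rings $k[S]$ along localizations at monomials.
The rings $W[S]$ are free over $W$ and glue in the same way. Let $F^{(2)}$ act on
$W[S]$ by the Frobenius automorphism on coefficients and by
$\chi^u\mapsto\chi^{pu}$ on monomials. This commutes with the localizations and
reduces to the $p$-th power map. So Frobenius lifts, and Theorems \ref{bott} and
\ref{degen} give the following.

\begin{thm}[\cite{BTLM}, Theorem 5]
On a projective toric variety $X$ over $k$, the sheaves
$\tilde\Omega^r_X\otimes L$ with $L$ an ample line bundle have no higher
cohomology, and the spectral sequence of Theorem \ref{degen} degenerates at
$E_1$.
\end{thm}

\begin{remark}
For toric varieties alone, Fujino \cite{Fuj} has a direct proof of the vanishing
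by multiplication maps.
\end{remark}

\section{Flag varieties}

A lifting of Frobenius extends along $W_2(k)\to W_2(\bar k)$, so in this section
we take $k$ algebraically closed. Let $G$ be a semisimple group with Lie algebra
$\g$. Fix a maximal torus and a Borel subgroup $B$ containing it, and call the
roots of $B$ positive. Let $P\supseteq B$ be a reduced parabolic subgroup, and let
$o$ be the base point of $X=G/P$. Call a simple root $\alpha$ \emph{marked} if the
root subgroup $U_{-\alpha}$ is not contained in $P$. The nonzero weights of
$\Lie P$ are the roots whose coefficient at every marked root is nonnegative. We
number the simple roots $\alpha_i$ and the fundamental weights $\varpi_i$ as in
\cite{Bou}, and we count $B_2$ as $C_2$ and $D_3$ as $A_3$.

We use one standard fact of semilinear algebra (\cite{Mum}, \S14).

\begin{prop}
\label{fixed}
Let $\phi$ be an injective $p$-linear endomorphism of a finite dimensional
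$k$-vector space. The vectors fixed by $\phi$ are finite in number and span the
space.
\end{prop}

The proposition applies also to each $\phi$-stable subspace. Such a subspace is
therefore spanned by some of the finitely many fixed vectors, so there are only
finitely many $\phi$-stable subspaces.

\subsection{Forms along a connected subset}
Let $P_x$ be the stabilizer of a point $x\in X$. The orbit maps $G\to X$ are
smooth, so $\Omega^1_X$ is a subbundle of the trivial bundle $\g^*\otimes\OO_X$.
Its fiber at $x$ is $\Omega(x)=(\Lie P_x)^\perp$. For a nonempty connected closed
subset $Z\subseteq X$ put
$$
V(Z)=\bigcap_{z\in Z}\Omega(z)\subseteq\g^* .
$$
Then $V(gZ)=gV(Z)$ for $g\in G$. Give $Z$ its reduced structure. Regular
functions on $Z$ are constant, so $V(Z)=\HH^0(Z,\Omega^1_X|_Z)$, and evaluation at
$z\in Z$ is the inclusion $V(Z)\subseteq\Omega(z)$.

\begin{lemma}
\label{rigid}
If Frobenius on $X$ lifts to $W$, then $V(Z)$ is stable under $P_z$ for every
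$z\in Z$.
\end{lemma}

\begin{proof}
Being $p$-linear, $\sigma$ preserves $\mathcal I\,\Omega^1_X$ for every ideal sheaf
$\mathcal I$. So it acts compatibly on the restrictions of $\Omega^1_X$ to all
closed subschemes. In particular it induces a $p$-linear endomorphism $\sigma_x$
of each fiber $\Omega(x)$, and $\sigma_x$ preserves $V(Z')$ for every connected
closed $Z'$ containing $x$.

By Lemma \ref{top} the map $\sigma$ is nonzero in top degree, so the matrix of
$\sigma$ in a local basis of $\Omega^1_X$ has nonzero determinant. Hence $\sigma_x$
is injective at some point $x$. Translating the pair $(Z,z)$ by an element of $G$
does not affect the assertion, so we may assume $z=x$. For $g\in P_x$ the set $gZ$
contains $x$, so $gV(Z)=V(gZ)$ is one of the finitely many $\sigma_x$-stable
subspaces. Thus the orbit of $V(Z)$ under $P_x$ in the Grassmannian is finite.
Since $P_x$ is connected, the orbit is a point.
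\end{proof}

\subsection{Flag varieties on which Frobenius lifts}

\begin{thm}
\label{flag}
Frobenius on $G/P$ lifts to $W$ if and only if $G/P$ is a product of projective
spaces. More precisely, if it lifts, then each component of the Dynkin diagram has
at most one marked root, and this is an end node in type $A_l$ or the node
$\alpha_1$ in type $C_l$.
\end{thm}

\begin{proof}
Products of projective spaces are covered by Section \ref{toric}. Conversely,
suppose that Frobenius lifts and that $P\neq G$. For a simple root $\alpha$ let
$G_\alpha$ be the subgroup generated by $U_\alpha$ and $U_{-\alpha}$. Its Borel
subgroup $G_\alpha\cap B$ fixes $o$, so $G_\alpha o$ is an image of $\PP^1$. Hence
$$
Z=\bigcup_{\alpha\text{ simple}}G_\alpha o
$$
is closed and connected. It contains $o$, which is fixed by $B$. For each simple
reflection $s_\alpha$ it also contains $s_\alpha o$, which is fixed by
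$U_{-\alpha}$. These subgroups generate $G$, so $V(Z)$ is $G$-stable by Lemma
\ref{rigid}. Now $V(Z)$ annihilates $\Lie B$, hence also the Lie algebra of the
opposite Borel subgroup. These two span $\g$, so
$$
V(Z)=0 .
$$

Consider a component of the Dynkin diagram containing a marked root, and let
$\theta=\sum n_\beta\beta$ be its highest root. Here $n_\beta\geq1$ for every simple
root $\beta$ of the component. Let $\nu\in\g^*$ be nonzero on $\g_{-\theta}$ and zero
on the other weight spaces. Since $\nu\notin V(Z)$, there are a simple root
$\alpha$ and an element $g\in G_\alpha$ such that $\nu$ is nonzero on
$\Ad(g)\Lie P$. For each weight $\lambda$, the group $G_\alpha$ preserves
$\bigoplus_{m\in\Z}\g_{\lambda+m\alpha}$. Therefore $-\theta+m\alpha$ is a weight of
$\Lie P$ for some integer $m$. Its coefficients at the marked roots are
nonnegative. So $\alpha$ is the only marked root of the component, and
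$m\geq n_\alpha$.

In type $A_1$ there is nothing more to check. Otherwise $\theta-m\alpha$ is nonzero
and hence a root. Then
$s_\alpha(\theta-m\alpha)=\theta+(m-\langle\theta,\alpha^\vee\rangle)\alpha$ is a root
too. As $\theta$ is the highest root, $m\le\langle\theta,\alpha^\vee\rangle$, and we
obtain
\begin{equation}
\label{ineq}
1\le n_\alpha\le\langle\theta,\alpha^\vee\rangle .
\end{equation}
The highest roots are listed in (\cite{Bou}, Planches I--IX). In type $A_l$ we
have $\theta=\varpi_1+\varpi_l$, so $\alpha$ is an end node. In type $C_l$ we have
$\theta=2\varpi_1$, so $\alpha=\alpha_1$. In every other type $\theta$ is a fundamental
weight $\varpi_i$ with $n_{\alpha_i}=2$, so (\ref{ineq}) has no solution.

The surviving cases are the flag varieties $\PP^l$ of $\mathrm{SL}_{l+1}$ and
$\PP^{2l-1}$ of $\mathrm{Sp}_{2l}$. Finally, $G/P$ is the product of the flag
varieties attached to the components of the diagram.
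\end{proof}

\begin{remark}
Theorem \ref{flag} contains Theorem 6 of \cite{BTLM}, since the list of maximal
parabolic subgroups given there includes none of the surviving cases. The lifting
entered our proof only through the existence of a $p$-linear endomorphism of
$\Omega^1_X$ with nonzero determinant. So a flag variety admitting any injective
map of sheaves of $\OO_X$-modules $F^*\Omega^1_X\to\Omega^1_X$ is a product of
projective spaces. The argument does not decide which flag varieties satisfy Bott
vanishing.
\end{remark}

\end{document}
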